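\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sign}{sign}
\newcommand{\real}{\mathbb{R}}
\newcommand{\tens}{\real^{3\times 3}_{\mathrm{sym}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\nas}{\nabla_s}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ipo}{\int_{\partial\Omega}}
\newcommand{\ik}{\int_0^{t_k}\!\!\int_{\Omega}}
\newcommand{\mean}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{A short existence proof for unsaturated porous media flow
with thermomechanical interaction}
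\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The existence theorem of Albers, Krej\v c\'{\i}, and Rocca for non-isothermal flow in a porous
solid with plastic and capillary hysteresis is proved by one time discretization, five
estimates, and one passage to the limit. Neither the pressure nor the temperature is estimated
by iteration. The proof needs no upper bound for the heat conductivity and gives a more regular
temperature.
\end{abstract}


\section*{Introduction}

When a liquid moves through a partially saturated deformable solid, heat is produced by
viscosity, by diffusion, and by hysteresis in the stress-strain and pressure-saturation
relations. It acts back on the solid through thermal expansion. A model for this process was
proposed in \cite{ak}, and Albers, Krej\v c\'{\i}, and Rocca \cite{akr} showed that it has a
global solution if the heat conductivity $\kappa(\theta)$ grows at a rate between
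$\theta^{1+a}$ and $\theta^{1+b}$, where $0<a<b<\frac{27}{5}+\frac{12}{5}a$. There are two
obstacles: the mass balance degenerates at large pressures, and the heat sources are quadratic
in the gradients.

The proof in \cite{akr} uses a fourth order regularization, a cut-off, and Galerkin
approximations, with twelve estimates and two successive limits. The pressure is bounded by a
Moser iteration, and a second iteration raises the integrability of the temperature. Galerkin
approximations, Moser estimates, and an upper growth condition on $\kappa$ also underlie the
later work \cite{krs,gk} on models with freezing. The isothermal problem in \cite{gk2} is
discretized in time, and its pressure is again bounded by Moser's method.

We give a shorter proof of the theorem of \cite{akr}, based on three observations. First, a
semi-implicit time discretization preserves the energy inequality and produces temperatures
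which are positive and bounded at each step. All test functions that we need are then
admissible, and no higher order regularization is required. Second, if the degeneracy is removed
for pressures $|p|>R$, a single truncation estimate gives $|p|\le C(1+R^{4/5})$. One fixed large
$R$ therefore suffices, and the Moser iteration disappears. Third, each quadratic heat source is
the product of a function in $L^\infty(0,T;L^2)$ and a function in $L^2(0,T;L^6)$. It thus lies
in $L^2(0,T;L^{3/2})$, within the scope of the ordinary energy method. Two tests of the heat
equation replace the second iteration, and the exponent $b$ plays no role.

Several ingredients come from \cite{akr}: the lower bound for the temperature, the test by a
negative power of it (taken there from \cite{fpr,rr}), the spatial estimate for the plastic
stress, the modified Preisach potentials, the test used in our Estimate~4, and the
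identification of the dissipation terms through energy identities. Time discretization is a
classical method for equations with hysteresis \cite{vis}, and fully implicit schemes for heat
equations of the present type are found in \cite{rr,ro}. The affine continuation of the
saturation curve is that of \cite{gk}. The truncation method is due to De Giorgi and Stampacchia
\cite{sta}; we use it in the form of a differential inequality, as in \cite[Chapter~2]{lu}.
Testing by the Kirchhoff transform is standard for nonlinear diffusion, see, e.\,g., \cite{al}.

The equations are written down in Section~\ref{mod}, and Section~\ref{hys} collects textbook
facts about hysteresis. The theorem is stated in Section~\ref{mai}. We solve the discrete
problem in Section~\ref{dis}, and Section~\ref{pro} contains the estimates and the limit.


\section{The model}\label{mod}

The body occupies a domain $\Omega\subset\real^3$, and $\Omega_T=\Omega\times(0,T)$. The unknowns
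are the displacement $u$, the capillary pressure $p$, and the absolute temperature $\theta$. With
$\nas$ denoting the symmetric gradient, the balances of momentum, mass, and energy from
\cite{ak,akr} are
\begin{align}
\rho_S u_{tt}&=\dive(\BB\nas u_t+P[\nas u])+\nabla p-\beta\nabla\theta+g,\label{m1}\\
G[p]_t&=\dive u_t+\frac1{\rho_L}\dive(\mu(p)\nabla p),\label{m2}\\
c_0\theta_t&=\dive(\kappa(\theta)\nabla\theta)+S,\label{m3}
\end{align}
with the heat source
\begin{equation}\label{source}
S=\BB\nas u_t:\nas u_t+\|D_P[\nas u]_t\|_*+|D_G[p]_t|
+\frac{\mu(p)}{\rho_L}|\nabla p|^2-\beta\theta\dive u_t .
\end{equation}
The operators $P$ and $G$ describe plastic and capillary hysteresis, and $D_P$, $D_G$ are their
dissipation operators. The initial conditions are
\begin{equation}\label{ini}
u(\cdot,0)=u^0,\quad u_t(\cdot,0)=u^1,\quad p(\cdot,0)=p^0,\quad\theta(\cdot,0)=\theta^0,
\end{equation}
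and on $\partial\Omega$ we require
\begin{equation}\label{bou}
u=0,\quad\frac{\mu(p)}{\rho_L}\nabla p\cdot\mathbf n=\gamma_p(p^*-p),\quad
\kappa(\theta)\nabla\theta\cdot\mathbf n=\gamma_\theta(\theta^*-\theta).
\end{equation}


\section{Hysteresis operators}\label{hys}

The operators below act on absolutely continuous functions of time, separately at each point
$x$. They are causal, that is, the output up to time $t$ depends only on the input up to time
$t$. Formulas involving time derivatives hold almost everywhere.

\subsection{The operator $P$}

Let $\bA^e,\bA^p$ be constant symmetric positive definite fourth order tensors. Let
$Z=Z_0\oplus\real\mathbf 1\subset\tens$, where $Z_0$ is a bounded closed convex neighborhood of
$0$ in the space of trace-free symmetric tensors. Given $\e\in W^{1,1}(0,T;\tens)$, the plastic
stress $\sigma^p$ is determined by
\[
\sigma^p\in Z,\qquad
(\e_t-(\bA^p)^{-1}\sigma^p_t):(\sigma^p-\tilde\sigma)\ge0\quad\forall\tilde\sigma\in Z,
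\]
where $\sigma^p(0)$ is the projection of $\bA^p\e(0)$ onto $Z$ in the scalar product induced by
$(\bA^p)^{-1}$. One sets
\[
P[\e]=\bA^e\e+\sigma^p,\quad
V_P[\e]=\tfrac12\bA^e\e:\e+\tfrac12(\bA^p)^{-1}\sigma^p:\sigma^p,\quad
D_P[\e]=\e-(\bA^p)^{-1}\sigma^p,
\]
and $\|\xi\|_*=\sup_{\tilde\sigma\in Z}\tilde\sigma:\xi$, which is the Minkowski functional of
the polar set of $Z$. By \cite[Chapter~I]{book}, there is a unique solution
$\sigma^p\in W^{1,1}(0,T;\tens)$, we have $P[0]=0$, and
\begin{gather}
|P[\e](t)-P[\tilde\e](t)|\le
C\Big(|\e(0)-\tilde\e(0)|+\int_0^t|\e_t-\tilde\e_t|\dd t'\Big),\qquad
|P[\e]_t|\le C|\e_t|,\label{P1}\\
0\le P[\e]:\e_t-V_P[\e]_t=\|D_P[\e]_t\|_*\le C|\e_t|.\label{P2}
\end{gather}
The last inequality holds because $D_P[\e]_t$ is trace-free and $Z_0$ is bounded.

\subsection{The operator $G$}

Fix $K>0$ and an initial memory $\lambda_{-1}:(0,\infty)\to\real$ which is $1$-Lipschitz and
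vanishes on $[K,\infty)$. For $p\in W^{1,1}(0,T)$ and $r>0$, the play $\xi_r=\xi_r[p]$ is the
unique absolutely continuous solution of
\begin{gather*}
|p-\xi_r|\le r,\qquad(\xi_r)_t(p-\xi_r-s)\ge0\quad\forall s\in[-r,r],\\
\xi_r(0)=\max\{p(0)-r,\min\{\lambda_{-1}(r),p(0)+r\}\}.
\end{gather*}
Put $K_p(t)=\max\{K,\max_{[0,t]}|p|\}$. We know from \cite[Chapter~II]{book} that
\begin{equation}\label{play}
\begin{gathered}
(\xi_r)_t\in\{0,p_t\},\qquad(\xi_r)_t(p-\xi_r)=r|(\xi_r)_t|,\qquad|\xi_r|\le(K_p-r)^+,\\
|\xi_r[p]-\xi_r[\tilde p]|(t)\le\max_{[0,t]}|p-\tilde p|.
\end{gathered}
\end{equation}
Let $\rho\in L^1((0,\infty)\times\real)$ be a density with $0\le\rho(r,s)\le\rho^*(r)$ for some
$\rho^*\in L^1(0,\infty)$. The Preisach operator, its dissipation operator, and its potentials
are
\begin{gather*}
G_0[p]=\int_0^\infty\!\!\int_0^{\xi_r}\rho(r,s)\dd s\dd r,\qquad
D_G[p]=\int_0^\infty\!\!\int_0^{\xi_r}r\rho(r,s)\dd s\dd r,\\
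V_h[p]=\int_0^\infty\!\!\int_0^{\xi_r}h(s)\rho(r,s)\dd s\dd r\ \ge0,
\end{gather*}
where $h$ is any nondecreasing Lipschitz function with $h(0)=0$. For $h(s)=s$ we write $V_0$
instead of $V_h$. Differentiating under the integral sign and using \eqref{play}, we find
\begin{gather}
G_0[p]_t=\alpha p_t\ \text{ with }\ 0\le\alpha(t)\le C,\qquad
G_0[p]_t\,h(p)\ge V_h[p]_t,\label{G1}\\
G_0[p]_t\,p-V_0[p]_t=|D_G[p]_t|\le CK_p|p_t|.\label{G2}
\end{gather}
The last two properties in \eqref{play} also give, at each time $t$,
\begin{equation}\label{G3}
|G_0[p]-G_0[\tilde p]|\le C\max_{[0,t]}|p-\tilde p|,\qquad
|V_0[p]-V_0[\tilde p]|\le C(K_p+K_{\tilde p})\max_{[0,t]}|p-\tilde p|.
\end{equation}
The operator in \eqref{m2} is $G[p]=f(p)+G_0[p]$, with $f$ as in Hypothesis~\ref{hyp} below.


\section{Main results}\label{mai}

Let $X=W^{1,2}(\Omega)$ and $X_0=W^{1,2}_0(\Omega;\real^3)$. We write $|\cdot|_q$ and
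$\|\cdot\|_q$ for the norms of $L^q(\Omega)$ and $L^q(\Omega_T)$, abbreviate $L^q(0,T;Y)$ to
$L^q(Y)$, and omit the measures in integrals over $\Omega$, $\partial\Omega$, and $\Omega_T$. The
weak form of \eqref{m1}--\eqref{m3}, \eqref{bou} is
\begin{align}
\io\big(\rho_Su_{tt}\cdot\phi+(\BB\nas u_t+P[\nas u]):\nas\phi+(p-\beta\theta)\dive\phi\big)
&=\io g\cdot\phi,\label{w1}\\
\io\Big((G[p]_t-\dive u_t)\psi+\frac{\mu(p)}{\rho_L}\nabla p\cdot\nabla\psi\Big)
&=\ipo\gamma_p(p^*-p)\psi,\label{w2}\\
c_0\langle\theta_t,\zeta\rangle_{X^*,X}+\io\big(\kappa(\theta)\nabla\theta\cdot\nabla\zeta-S\zeta\big)
&=\ipo\gamma_\theta(\theta^*-\theta)\zeta\label{w3}
\end{align}
for a.\,e.\ $t\in(0,T)$ and all $\phi\in X_0$, $\psi,\zeta\in X$, with $S$ from \eqref{source}.

\begin{hypothesis}\label{hyp}
The domain $\Omega$ is bounded and of class $C^{1,1}$, the constants $T,\rho_S,\rho_L,c_0$ are
positive, $\beta\in\real$, and $\BB\xi=2\eta\xi+\omega(\operatorname{tr}\xi)\mathbf 1$ with
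$\eta,\omega>0$. The hysteresis operators are those of Section~\ref{hys}. Furthermore:
\begin{itemize}
\item[{\rm(i)}] $\mu:\real\to[\mu_0,\mu_1]$ is continuous, $\mu_0>0$, and
$M(p):=\int_0^p\mu(s)\dd s$;
\item[{\rm(ii)}] $\kappa:[0,\infty)\to(0,\infty)$ is continuous, and
$\liminf_{\theta\to\infty}\kappa(\theta)\theta^{-1-a}>0$ for some $a>0$;
\item[{\rm(iii)}] $f\in C^1(\real)$, and $f'(p)\ge f_2/(1+p^2)$ for some $f_2>0$;
\item[{\rm(iv)}] $g\in L^2(\Omega_T;\real^3)$, $0\le\gamma_\theta\in L^\infty(\partial\Omega)$,
$0\le\gamma_p\in W^{1,\infty}(\partial\Omega)$, and $\ipo\gamma_p>0$;
\item[{\rm(v)}] $u^0\in X_0\cap W^{2,2}(\Omega;\real^3)$, $u^1\in X_0$, $p^0\in X$,
$p^*\in W^{1,\infty}(\partial\Omega\times(0,T))$, and $|p^0|,|p^*|\le K$;
\item[{\rm(vi)}] $\theta^0\in L^\infty(\Omega)$ and
$\theta^*\in L^\infty(\partial\Omega\times(0,T))$ take values in an interval
$[\theta^\flat,\theta^\sharp]\subset(0,\infty)$.
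\end{itemize}
\end{hypothesis}

\begin{theorem}\label{t1}
Under Hypothesis~\ref{hyp}, Problem \eqref{w1}--\eqref{w3}, \eqref{ini} has a solution such that
$\operatorname{ess\,inf}\theta>0$ and
\begin{gather*}
u_t\in L^2(0,T;X_0\cap W^{2,2}(\Omega;\real^3)),\qquad u_{tt}\in L^2(\Omega_T;\real^3),\\
p\in L^\infty(\Omega_T),\qquad p_t\in L^2(\Omega_T),\qquad M(p)\in L^2(0,T;W^{2,2}(\Omega)),\\
\theta\in L^{(17+7a)/2}(\Omega_T),\qquad
\nabla\theta,\ \kappa(\theta)\nabla\theta\in L^2(\Omega_T;\real^3),\qquad
\theta_t\in L^2(0,T;X^*).
\end{gather*}
\end{theorem}

This contains \cite[Theorem~3.2]{akr}. The hypotheses made there imply ours, and the conclusions
for $u$, $p$, and $\nabla\theta$ are the same. The temperature is obtained there in
$L^z(\Omega_T)$ for $z<8+3a$, and $8+3a<(17+7a)/2$. Finally, \eqref{w3} is tested in \cite{akr}
by $\zeta\in W^{1,q^*}(\Omega)$ for some $q^*>2$, and $\theta_t$ is square integrable with values
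in the dual of this space, denoted there by $W^{-1,q^*}(\Omega)$. Theorem~\ref{t1} gives this for
every $q^*\ge2$.

Besides the Korn, Poincar\'e, and Sobolev inequalities, with their consequences
\begin{equation}\label{ineq}
\|w\|_X^2\le C\Big(|\nabla w|_2^2+\ipo\gamma_pw^2\Big),\qquad
\|w\|_{10/3}\le C\|w\|_{L^\infty(L^2)}^{2/5}\|w\|_{L^2(X)}^{3/5},
\end{equation}
the proof uses three general results.
\begin{itemize}
\item[(A)] \emph{Surjectivity} \cite{fr}. Let $V$ be a separable Hilbert space. If $A:V\to V^*$ is
weakly sequentially continuous and $\langle Aw,w\rangle/\|w\|\to\infty$ as $\|w\|\to\infty$, then
$A$ is onto.
\item[(B)] \emph{Linear elliptic regularity} \cite[Theorem~4.18]{mcl}. Put
$\Bcal v=-\dive\BB\nas v$. If $v\in X_0$ and $\Bcal v\in L^2$, then
$\|v\|_{W^{2,2}}\le C|\Bcal v|_2$. If $m\in X$ and
$\io\nabla m\cdot\nabla\psi=\io F\psi+\ipo F_0\psi$ for all $\psi\in X$, then
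$\|m\|_{W^{2,2}}\le C(|F|_2+\|F_0\|_{H^{1/2}(\partial\Omega)}+\|m\|_X)$.
\item[(C)] \emph{The discrete Aubin--Lions lemma} \cite{dj}. Let $V\subset W\subset Y$ be
continuously embedded Hilbert spaces, the first embedding being compact. Let $\bar w$ and
$\hat w$ be the piecewise constant and piecewise linear interpolants of the same nodal values on
uniform partitions of $[0,T]$ with mesh tending to $0$. If $\bar w$ is bounded in $L^2(V)$ and
$\hat w_t$ in $L^2(Y)$, then the functions $\bar w$ are relatively compact in $L^2(W)$.
\end{itemize}


\section{Time discretization}\label{dis}

Let $R\ge K$; its value will be fixed in Subsection~\ref{est3}. Let $f_R$ be the $C^1$ function
which equals $f$ on $[-R,R]$ and is affine on the two remaining half-lines. It is Lipschitz
continuous, and we set
\[
G^R[p]=f_R(p)+G_0[p],\qquad\lambda=\frac{f_2}{1+R^2}\le f_R'.
\]
For $n\in\mathbb N$ put $\tau=T/n$, $t_k=k\tau$, and $I_k=(t_{k-1},t_k]$. Given a sequence
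$(w_k)$, we write
\[
\delta w_k=\frac{w_k-w_{k-1}}\tau,\qquad\bar w(t)=w_k,\quad\hat w(t)=w_k-(t_k-t)\delta w_k
\quad\text{for }t\in I_k.
\]
The mean value of a function $F$ over $I_k$ is $\mean F_k$. The letters $C,c$ denote positive
constants which depend on the data, but not on $k$ or $n$. Until $R$ has been fixed, they do not
depend on $R$ either.

Starting from $(u_0,v_0,p_0,\theta_0)=(u^0,u^1,p^0,\theta^0)$, we look for $v_k\in X_0$ and
$p_k,\theta_k\in X$, $k=1,\dots,n$, such that for all $\phi\in X_0$ and $\psi,\zeta\in X$
\begin{align}
\io\big(\rho_S\delta v_k\cdot\phi+(\BB\nas v_k+P_k):\nas\phi+(p_k-\beta\Theta_k)\dive\phi\big)
&=\io\mean g_k\cdot\phi,\label{d1}\\
\io\Big((\delta G_k-\dive v_k)\psi+\frac{\mu(p_k)}{\rho_L}\nabla p_k\cdot\nabla\psi\Big)
&=\ipo\gamma_p(\mean{p^*}_k-p_k)\psi,\label{d2}\\
\io\big((c_0\delta\theta_k-S_k)\zeta+\kappa(\theta_k)\nabla\theta_k\cdot\nabla\zeta\big)
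&=\ipo\gamma_\theta(\mean{\theta^*}_k-\theta_k)\zeta.\label{d3}
\end{align}
Here $u_k=u_{k-1}+\tau v_k$, so that $\hat u_t=\bar v$, and
\begin{gather}
P_k=P[\nas\hat u](t_{k-1}),\qquad G_k=G^R[\hat p](t_k),\qquad
S_k=\min\{\mean H_k,1/\tau\},\notag\\
\Theta_1=0,\qquad\Theta_k=\min\{\theta_{k-1},\tau^{-1/2}\}\quad\text{for }k\ge2,\notag\\
H=(\BB\nas\bar v+\bar P):\nas\bar v-V_P[\nas\hat u]_t+|D_G[\hat p]_t|
+\frac{\mu(\bar p)}{\rho_L}|\nabla\bar p|^2-\beta\bar\Theta\dive\bar v.\label{H}
\end{gather}
We take $\Theta_1=0$ because $\theta^0$ need not belong to $X$.

By \eqref{P1} we have $|\bar P-P[\nas\hat u]|\le C\tau|\nas\bar v|$. Hence
$\bar P:\nas\bar v-V_P[\nas\hat u]_t$ differs from the nonnegative quantity in \eqref{P2} by at
most $C\tau|\nas\bar v|^2$. Since $\BB\nas\bar v:\nas\bar v=2\eta|\nas\bar v|^2+\omega(\dive\bar v)^2$,
we obtain for $C\tau\le2\eta$, with $\nu=\beta^2/(4\omega c_0)$,
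\begin{align}
H&\ge\frac{\mu_0}{\rho_L}|\nabla\bar p|^2-c_0\nu\bar\Theta^2,\label{Hlow}\\
|H|&\le C\big(1+|\nabla\bar v|^2+|\nabla\bar p|^2+|\bar\Theta||\nabla\bar v|
+K_{\hat p}|\hat p_t|\big).\label{Hup}
\end{align}
From now on, $n$ is so large that these inequalities hold, $2\nu\sqrt\tau\le1$, and
$2\nu\tau\theta^\flat\le1$.

\begin{proposition}\label{p1}
System \eqref{d1}--\eqref{d3} has a solution with $\theta_k\in L^\infty(\Omega)$ and
$\theta_k\ge\theta_-:=\theta^\flat\exp(-2\nu\theta^\flat T)$ for all $k$.
\end{proposition}

\begin{proof}
Put $d_k=\theta^\flat(1-\nu\tau\theta^\flat)^k\ge\theta_-$ and $L_k=\theta^\sharp+k/c_0$. We
construct by induction a solution with $d_k\le\theta_k\le L_k$. These bounds hold for $k=0$.
Suppose that the first $k-1$ steps have been made.

Equations \eqref{d1}--\eqref{d2} do not contain $\theta_k$, and $P_k,\Theta_k\in L^2$ are known.
By causality, $G_k(x)-G_{k-1}(x)=\Gamma(x,p_k(x))$ with a known function $\Gamma$. By \eqref{G3}
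and \eqref{G1}, $\Gamma(x,s)$ is measurable in $x$, Lipschitz in $s$ with a constant $C_R$, and
has the sign of $s-p_{k-1}(x)$. In particular,
\[
\Gamma(x,s)\,s\ge\Gamma(x,s)\,p_{k-1}\ge-C_R|p_{k-1}|\,|s-p_{k-1}|.
\]
The operator on $X_0\times X$ defined by \eqref{d1}--\eqref{d2} is weakly sequentially
continuous, since $X$ is compactly embedded in $L^2(\Omega)$ and $\mu$ is bounded and continuous.
For $(\phi,\psi)=(v_k,p_k)$ the terms $\pm p_k\dive v_k$ cancel, so that the operator is coercive
by Korn's inequality and \eqref{ineq}. Thus (A) provides $(v_k,p_k)$.

Now $H$ is known on $I_k$, and it is integrable by \eqref{Hup}. Put
$b_k=\theta_{k-1}+\tau S_k/c_0$. Clearly $b_k\le L_k$. The function
$s\mapsto s-\nu\tau\min\{s,\tau^{-1/2}\}^2$ is nondecreasing on $[0,\infty)$, so \eqref{Hlow} gives
\[
b_k\ge\theta_{k-1}-\nu\tau\Theta_k^2\ge d_{k-1}-\nu\tau d_{k-1}^2\ge d_k.
\]
Equation \eqref{d3} reads
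\[
\io\Big(\frac{c_0}\tau(\theta_k-b_k)\zeta+\kappa(\theta_k)\nabla\theta_k\cdot\nabla\zeta\Big)
+\ipo\gamma_\theta(\theta_k-\mean{\theta^*}_k)\zeta=0.
\]
We solve it by (A), with $\kappa$ continued by constants outside $[d_k,L_k]$. Both $b_k$ and
$\mean{\theta^*}_k$ take values in this interval. Testing by $(\theta_k-L_k)^+$ and
$(d_k-\theta_k)^+$ shows that $\theta_k$ does so too, and hence solves \eqref{d3} with the
original $\kappa$.
\end{proof}


\section{Proof of Theorem \ref{t1}}\label{pro}

Two inequalities take the place of the chain rule. On $I_j$, both $G^R[\hat p]_t$ and
$p_j-\hat p$ have the sign of $\delta p_j$. For every nondecreasing Lipschitz function $h$ we
therefore have $G^R[\hat p]_t\,h(p_j)\ge G^R[\hat p]_t\,h(\hat p)$ on $I_j$, and by integration
\begin{equation}\label{chain}
\tau\sum_{j=1}^k\delta G_j\,h(p_j)\ge
\int_{p^0}^{p_k}f_R'(s)h(s)\dd s+\int_0^{t_k}G_0[\hat p]_t\,h(\hat p)\dd t
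\quad\text{a.\,e.\ in }\Omega.
\end{equation}

Next, let $\varphi\in C^1[\theta_-,\infty)$ be nonnegative and nondecreasing, and let
$\Phi(s)=\int_{\theta_-}^s\varphi$. By Proposition~\ref{p1}, $\varphi(\theta_j)\in X$ is a test
function for \eqref{d3}. We have $\delta\theta_j\,\varphi(\theta_j)\ge\delta\Phi(\theta_j)$ by
convexity, and $(\mean{\theta^*}_j-\theta_j)\varphi(\theta_j)\le\theta^\sharp\varphi(\theta^\sharp)$
on $\partial\Omega$. Summation over $j\le k$ yields
\begin{equation}\label{heat}
c_0\io\Phi(\theta_k)+\ik\kappa(\bar\theta)\varphi'(\bar\theta)|\nabla\bar\theta|^2
\le C_\varphi+\ik\bar S\varphi(\bar\theta).
\end{equation}
Note also that $|S_k|\le\mean{|H|}_k$, and that $\kappa(s)\ge cs^{1+a}$ for all $s\ge0$ by
Hypothesis~\ref{hyp}\,(ii).

\subsection{Estimate 1}\label{est1}

Take $\phi=v_k$ in \eqref{d1} and $\psi=p_k$ in \eqref{d2}, add, and sum over the steps. The terms
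$\pm p_k\dive v_k$ cancel, and $(\mean{p^*}_k-p_k)p_k\le K^2/4$. We apply \eqref{chain} with
$h(s)=s$, followed by \eqref{G2}. The potentials $V_P[\nas\hat u]$, $V_0[\hat p]$, and
$\int_0^{\hat p}sf_R'(s)\dd s$ are nonnegative. Their initial values are integrable and, as
$|p^0|\le K\le R$, independent of $R$. In view of the definition \eqref{H} of $H$, we obtain
\[
\frac{\rho_S}2|v_k|_2^2+\ik H\le C+\ik g\cdot\bar v\le C\big(1+\max_j|v_j|_2\big).
\]
On the other hand, \eqref{heat} with $\varphi=1$ gives $c_0|\theta_k|_1\le C+\ik H$. The two
inequalities together bound $\max_j|v_j|_2$, and consequently
\begin{equation}\label{e1a}
\max_k|\theta_k|_1\le C,\qquad\int_{\Omega_T}H\le C.
\end{equation}
By \eqref{Hlow}, the function $H+c_0\nu\bar\Theta^2$ dominates $c|\nabla\bar p|^2\ge0$. Since
$\|\bar\Theta\|_2\le\|\bar\theta\|_2$, it follows that
\[
\|H\|_1+\|\nabla\bar p\|_2^2\le C(1+\|\bar\theta\|_2^2).
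\]
Now choose $\varphi(s)=1-(\theta_-/s)^a$ in \eqref{heat}. Then $0\le\varphi\le1$ and
$\kappa\varphi'\ge c$, whence
\[
\|\nabla\bar\theta\|_2^2\le C(1+\|H\|_1)\le C(1+\|\bar\theta\|_2^2).
\]
The right hand side is absorbed by means of \eqref{e1a} and Ehrling's inequality
$|w|_2^2\le\epsilon|\nabla w|_2^2+C_\epsilon|w|_1^2$. We conclude that
\begin{equation}\label{e1}
\|\bar\theta\|_{L^2(X)}+\|\bar\Theta\|_{L^2(X)}+\|\nabla\bar p\|_2\le C.
\end{equation}

\subsection{Estimate 2}\label{est2}

In the sense of distributions, \eqref{d1} says that
\begin{equation}\label{strong}
\rho_S\delta v_k+\Bcal v_k=\dive P_k+F_k,\qquad F_k=\nabla p_k-\beta\nabla\Theta_k+\mean g_k,
\end{equation}
and $\|\bar F\|_2\le C$ by \eqref{e1}. For a.\,e.\ $x,y\in\Omega$, \eqref{P1} implies
\[
|P_k(x)-P_k(y)|\le C\Big(|\nas u^0(x)-\nas u^0(y)|
+\tau\sum_{j=1}^{k-1}|\nas v_j(x)-\nas v_j(y)|\Big).
\]
Suppose that $v_1,\dots,v_{k-1}\in W^{2,2}$. Taking difference quotients and using (B), we get
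$P_k\in W^{1,2}$ and
\[
|\nabla P_k|_2^2\le C(1+Y_{k-1}),\qquad\text{where }\ Y_k:=\tau\sum_{j=1}^k|\Bcal v_j|_2^2.
\]
Then $v_k\in W^{2,2}$ by \eqref{strong} and (B). By induction, this is true for every $k\ge1$.

Multiply \eqref{strong} by $\Bcal v_k$. As $\delta v_k\in X_0$, we have
$\io\delta v_k\cdot\Bcal v_k\ge\frac12\delta\io\BB\nas v_k:\nas v_k$. Summing over the steps and
using the inequalities of Young and Korn, we arrive at
\[
|\nabla v_k|_2^2+Y_k\le C\Big(1+\tau\sum_{j=1}^{k-1}Y_j\Big).
\]
The discrete Gronwall lemma bounds the left hand side, and \eqref{strong} then bounds
$\hat v_t$. With (B) and \eqref{ineq}, this gives
\begin{equation}\label{e2}
\|\bar v\|_{L^\infty(X_0)}+\|\bar v\|_{L^2(W^{2,2})}+\|\hat v_t\|_2+\|\nabla\bar v\|_{10/3}\le C.
\end{equation}

\subsection{Estimate 3}\label{est3}

Here we bound the pressure. For a level $\ell\ge K$, set
\[
h(s)=(|s|-\ell)^+\sign s,\qquad w_k=(|p_k|-\ell)^+,\qquad
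A_\ell=\{(x,t)\in\Omega_T:|\bar p|>\ell\},
\]
and test \eqref{d2} by $h(p_k)$. We have $\nabla p_k\cdot\nabla h(p_k)=|\nabla w_k|^2$ in $\Omega$
and $(p_k-\mean{p^*}_k)h(p_k)\ge w_k^2$ on $\partial\Omega$. Since $p^0$ and all $\xi_r(0)$ lie in
$[-K,K]$, where $h$ vanishes, we have $V_h[\hat p](0)=0$. By \eqref{G1}, the right hand side of
\eqref{chain} is thus at least $\lambda w_k^2/2$. Using both inequalities in \eqref{ineq}, and
then H\"older's inequality with \eqref{e2}, we obtain
\begin{align*}
\lambda^{2/5}\|\bar w\|_{10/3}^2
&\le C\big(\lambda\|\bar w\|_{L^\infty(L^2)}^2+\|\bar w\|_{L^2(X)}^2\big)\\
&\le C\int_{\Omega_T}|\dive\bar v|\,\bar w\le C\|\bar w\|_{10/3}|A_\ell|^{2/5}.
\end{align*}
Therefore
\[
y(\ell):=\|\bar w\|_1\le|A_\ell|^{7/10}\|\bar w\|_{10/3}\le N|A_\ell|^{11/10},\qquad
N=C\lambda^{-2/5},
\]
with $C$ independent of $\ell$. The function $y(\ell)=\int_\ell^\infty|A_s|\dd s$ is Lipschitz,
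and $y'=-|A_\ell|$ a.\,e. As long as $y>0$, we thus have
$(y^{1/11})'\le-\frac1{11}N^{-10/11}$. Since $y(K)^{1/11}\le N^{1/11}|\Omega_T|^{1/10}$, the
function $y$ vanishes at $\ell=K+11N|\Omega_T|^{1/10}$. In other words,
\[
\|\bar p\|_\infty\le K+C(1+R^2)^{2/5}.
\]
The constant $C$ depends neither on $n$ nor on $R$, and the right hand side is sublinear in $R$.
We now fix $R$ so large that it does not exceed $R$. Then, for all admissible $n$,
\begin{equation}\label{e3}
|\bar p|\le R,\qquad K_{\hat p}\le R,\qquad G^R[\hat p]=G[\hat p].
\end{equation}

\subsection{Estimate 4}\label{est4}

Put $m_k=M(p_k)\in X$ and test \eqref{d2} by $\delta m_k$. By \eqref{G1},
\[
\delta G_k\,\delta m_k\ge\lambda\mu_0|\delta p_k|^2,\qquad
|\delta G_k|+|\delta m_k|\le C|\delta p_k|,
\]
and $\mu(p_k)\nabla p_k\cdot\nabla\delta m_k\ge\frac12\delta|\nabla m_k|^2$. The sum of the
boundary terms is bounded from above. Indeed, \eqref{e3} and the Lipschitz continuity of $p^*$
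give, a.\,e.\ on $\partial\Omega$,
\begin{align*}
\tau\sum_{j=1}^kp_j\,\delta m_j&\ge\int_{p^0}^{p_k}s\mu(s)\dd s\ge-C,\\
\tau\sum_{j=1}^k\mean{p^*}_j\,\delta m_j
&=\mean{p^*}_km_k-\mean{p^*}_1m_0-\sum_{j=1}^{k-1}(\mean{p^*}_{j+1}-\mean{p^*}_j)m_j\le C.
\end{align*}
Young's inequality and \eqref{e2} now yield $\|\hat p_t\|_2+\|\bar m\|_{L^\infty(X)}\le C$.

Equation \eqref{d2} is a Neumann problem for $m_k$ with right hand side
$\rho_L(\dive v_k-\delta G_k)$. Its boundary datum $\rho_L\gamma_p(\mean{p^*}_k-p_k)$ is bounded
in $H^{1/2}(\partial\Omega)$, because $p_k$ is bounded in $X$ and $\gamma_p,p^*$ are Lipschitz.
Hence, by (B),
\begin{equation}\label{e4}
\|\hat p_t\|_2+\|\hat m_t\|_2+\|\bar m\|_{L^\infty(X)}+\|\bar m\|_{L^2(W^{2,2})}\le C.
\end{equation}

\subsection{Estimate 5}\label{est5}

By \eqref{e2} and \eqref{e4}, $\nabla\bar v$ and $\nabla\bar p=\nabla\bar m/\mu(\bar p)$ are
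bounded in $L^\infty(L^2)\cap L^2(L^6)$. By \eqref{e1}, $\bar\Theta$ is bounded in $L^2(L^6)$.
Applying $|w\tilde w|_{3/2}\le|w|_2|\tilde w|_6$ to the quadratic terms in \eqref{Hup}, and
\eqref{e3}--\eqref{e4} to the last term, we find
\begin{equation}\label{e5a}
\|\bar S\|_{L^2(L^{3/2})}\le\|H\|_{L^2(L^{3/2})}\le C.
\end{equation}
So the right hand side of \eqref{heat} is at most
$C_\varphi+C\|\varphi(\bar\theta)\|_{L^2(L^3)}$. Moreover, \eqref{e1a} shows that
$\theta_k\le C$ on a set of measure at least $|\Omega|/2$. For every $\varphi$ as in
\eqref{heat}, Poincar\'e's inequality therefore gives
\begin{equation}\label{poi}
\|\varphi(\theta_k)\|_X\le C_\varphi\big(1+|\nabla\varphi(\theta_k)|_2\big).
\end{equation}

We first take for $\varphi$ the Kirchhoff transform $\Kcal(s)=\int_0^s\kappa$. Then \eqref{heat}
and \eqref{poi} imply
$\|\Kcal(\bar\theta)\|_{L^2(X)}^2\le C(1+\|\Kcal(\bar\theta)\|_{L^2(X)})$. This bounds the heat
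flux $\kappa(\bar\theta)\nabla\bar\theta=\nabla\Kcal(\bar\theta)$ in $L^2(\Omega_T)$, and
\eqref{d3}, \eqref{e1}, \eqref{e5a} then bound the time derivative:
\begin{equation}\label{e5b}
\|\Kcal(\bar\theta)\|_{L^2(X)}+\|\hat\theta_t\|_{L^2(X^*)}\le C.
\end{equation}

Next we take $\varphi(s)=s^q$ with $q=(7+3a)/2$, and put
\[
z=\frac{17+7a}2,\qquad w=\bar\theta^{(q+a+2)/2},\qquad
E=\max_k\io\theta_k^{q+1}+\|w\|_{L^2(L^6)}^2.
\]
The number $E$ is finite by Proposition~\ref{p1}. Since
$\kappa(\bar\theta)\varphi'(\bar\theta)|\nabla\bar\theta|^2\ge c|\nabla w|^2$, inequality
\eqref{heat} and inequality \eqref{poi} applied to $w$ give
$E\le C(1+\|\bar\theta^q\|_{L^2(L^3)})$. The exponents are chosen so that
\[
\bar\theta^{3q}=\bar\theta^{(q+1)/2}w^3,\qquad\bar\theta^z=\bar\theta^{2(q+1)/3}w^2.
\]
By H\"older's inequality in $\Omega$,
\begin{align*}
\|\bar\theta^q\|_{L^2(L^3)}^2&\le\int_0^T\Big(\io\bar\theta^{q+1}\Big)^{1/3}|w|_6^2\dd t\le E^{4/3},\\
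\|\bar\theta\|_z^z&\le\int_0^T\Big(\io\bar\theta^{q+1}\Big)^{2/3}|w|_6^2\dd t\le E^{5/3}.
\end{align*}
The first line yields $E\le C(1+E^{2/3})$, hence $E\le C$. The second one then gives
\begin{equation}\label{e5c}
\|\bar\theta\|_z\le C.
\end{equation}

\subsection{Passage to the limit as $n\to\infty$}

We apply (C) to $\bar v$ and $\bar m$ with the spaces $W^{2,2}\subset W^{1,2}\subset L^2$, and to
$\bar\theta$ with $X\subset L^2\subset X^*$. Along a subsequence,
\[
\bar v\to v\ \text{ in }L^2(X_0),\qquad\bar m\to m\ \text{ in }L^2(X),\qquad
\bar\theta\to\theta\ \text{ in }L^2(\Omega_T)
\]
strongly, and a.\,e.\ in $\Omega_T$. Set $p=M^{-1}(m)$ and $u=u^0+\int_0^tv\dd t'$. Then
$\hat u\to u$ in $W^{1,2}(0,T;X_0)$, and $\bar p\to p$ in $L^2(X)$ because
$\nabla\bar p=\nabla\bar m/\mu(\bar p)$. Continuity of translations and dominated convergence
give $\bar\Theta\to\theta$ in $L^2(\Omega_T)$.

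For any space $Y$ we have $\|\hat w-\bar w\|_{L^2(Y)}\le\tau\|\hat w_t\|_{L^2(Y)}$. Hence
$\hat v\to v$ and $\hat p\to p$ strongly in $L^2(\Omega_T)$ and weakly in $W^{1,2}(0,T;L^2)$,
while $\hat\theta\to\theta$ weakly in $W^{1,2}(0,T;X^*)$. In particular, \eqref{ini} holds. By
\eqref{e1}, \eqref{e5b}, and the a.\,e.\ convergence, $\bar\theta\to\theta$ and
$\Kcal(\bar\theta)\to\Kcal(\theta)$ weakly in $L^2(X)$. The chain rule applied to
$\min\{\theta,L\}$ for each $L$ shows that $\nabla\Kcal(\theta)=\kappa(\theta)\nabla\theta$. We
have $\theta\ge\theta_-$, and Estimates 1--5 give all the regularity stated in the theorem.

We turn to the hysteresis terms. By \eqref{P1}, both $P[\nas\hat u]$ and $\bar P$ converge to
$P[\nas u]$ in $L^2(\Omega_T)$. As $V_P[\e]$ is a quadratic form in $(\e,P[\e])$, it follows that
$V_P[\nas\hat u]\to V_P[\nas u]$ in $L^1(\Omega_T)$. Since $\hat p$ and $p$ have the same initial
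value,
\[
\io\max_{[0,T]}|\hat p-p|^2\le2\|\hat p-p\|_2\|\hat p_t-p_t\|_2\to0.
\]
By \eqref{G3} and \eqref{e3}, the functions $G[\hat p]$, $G_0[\hat p]$, $V_0[\hat p]$ thus
converge in $L^2(\Omega_T)$ to $G[p]$, $G_0[p]$, $V_0[p]$. Their time derivatives are bounded in
$L^2(\Omega_T)$ by \eqref{G1}, \eqref{G2}, \eqref{e4}, and so converge weakly. Consequently,
\[
|D_G[\hat p]_t|=G_0[\hat p]_t\,\hat p-V_0[\hat p]_t\ \to\ G_0[p]_t\,p-V_0[p]_t=|D_G[p]_t|
\]
in the sense of distributions. The term $V_P[\nas\hat u]_t$ in \eqref{H} converges in the same
sense, and all other terms converge in $L^1(\Omega_T)$. By \eqref{P2}, the limit of $H$ is the
function $S$ from \eqref{source}. By \eqref{e5a}, $H\to S$ weakly in $L^2(L^{3/2})$.

It remains to remove the averages and the truncation in $S_k$. Let $\Pi F$ be the step function
equal to $\mean F_k$ on $I_k$. The operator $\Pi$ is symmetric and tends strongly to the identity
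in $L^2(L^s)$ for $1<s<\infty$, so it preserves weak limits. Hence $\Pi G[\hat p]_t$, which equals
$\delta G_k$ on $I_k$, converges weakly to $G[p]_t$, and $\Pi H$ converges weakly to $S$. The data
$\Pi g$, $\Pi p^*$, $\Pi\theta^*$ converge in $L^2$. Finally,
\[
0\le\Pi H-\bar S=(\Pi H-1/\tau)^+\le\tau^{1/2}|\Pi H|^{3/2}\to0\quad\text{in }L^1(\Omega_T)
\]
by \eqref{e5a}, so that $\bar S\to S$ weakly in $L^2(L^{3/2})$.

We regard \eqref{d1}--\eqref{d3} as identities between step functions of time, multiply them by
a function in $C_c^\infty(0,T)$, and integrate. Every term converges, the boundary terms by the
continuity of the trace on $L^2(X)$. As $X_0$ and $X$ are separable, \eqref{w1}--\eqref{w3} hold
for a.\,e.\ $t$ and all test functions. Theorem~\ref{t1} is proved. \qed


\end{document}
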